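\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Optimal effective birationality for sub-pairs]{Optimal effective birationality for sub-pairs with arbitrary real coefficients}
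\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $\epsilon$-lc projective variety of dimension $d$, and let $B=\sum b_iB_i$, where the $B_i$ are pseudo-effective Weil divisors, the $b_i$ lie in a set $\Gamma$, and $-(K_X+B)$ is big. Han and Liu proved effective birationality for $-(K_X+B)$ when $\Gamma$ is finite and $X$ is of $\epsilon$-lc Fano type. For each $d$ and $\epsilon$ we determine exactly the sets $\Gamma$ for which their theorem holds, and we remove the Fano type hypothesis when $-(K_X+B)$ is nef. We also find the optimal bound for small $\epsilon$, up to constants depending only on $d$. It is governed by how closely sums of elements of $\Gamma$ approach integers from below.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Varieties are defined over $\Cc$ unless another field is named.

Birkar showed that $|-mK_X|$ is birational for a bounded $m$ when $X$ is an $\epsilon$-lc weak Fano variety of given dimension \cite[Theorem 1.2]{Bir19}. For pairs of log general type, the analogous statement holds whenever the coefficients lie in a DCC set \cite{HMX14}. Han and Liu discovered that the DCC does not suffice on the Fano side, and they settled the case of a finite set.

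\begin{thm}[{\cite[Theorem 1.2]{HL20}}]\label{thm:HL}
Fix $d$, $\epsilon>0$ and a finite set $\Gamma\subset[0,\infty)$. There is an integer $m_0$ with the following property. Let $(X,\Delta)$ be a projective $\epsilon$-lc pair of dimension $d$ with $K_X+\Delta\sim_\Rr0$ and $\Delta$ big. Let $B=\sum b_iB_i$, with $b_i\in\Gamma$ and $B_i$ pseudo-effective Weil divisors. If $-(K_X+B)$ is big, then for all $m\ge m_0$ the systems
\begin{equation}\label{eq:systems}
\Big|-mK_X-\sum\lceil mb_i\rceil B_i\Big|\quad\text{and}\quad\Big|-mK_X-\sum\lfloor mb_i\rfloor B_i\Big|
\end{equation}
define birational maps.
\end{thm}

This leaves three questions. Which sets $\Gamma$ are allowed? How large is the best $m_0$? Must $X$ be of Fano type? We answer them for the following class of sub-pairs.

\begin{defn}\label{defn:adm}
Let $d\ge1$, $\epsilon\in(0,1)$, and let $\Gamma\subset[0,\infty)$ be any set. We call $(X,B=\sum b_iB_i)$ \emph{admissible} if
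\begin{enumerate}
\item $(X,\Delta)$ is a projective $\epsilon$-lc pair of dimension $d$ for some $\Delta\ge0$,
\item the $b_i$ lie in $\Gamma$ and the $B_i$ are pseudo-effective Weil divisors,
\item $-(K_X+B)$ is big, and
\item either (a) $-(K_X+B)$ is nef, or (b) $K_X+\Delta\sim_\Rr0$.
\end{enumerate}
Let $m^+(d,\epsilon,\Gamma)$ be the least positive integer $m_0$ such that the first system in \eqref{eq:systems} is birational for all admissible $(X,B)$ and all $m\ge m_0$. It is $\infty$ if there is no such integer. Define $m^-(d,\epsilon,\Gamma)$ in the same way for the second system.
\end{defn}

Case (b) is the setting of Theorem \ref{thm:HL}. In case (a), the varieties need not be rationally connected or birationally bounded (Example \ref{ex:ruled}). If every $B_i\ge0$, then $|\lfloor-m(K_X+B)\rfloor|$ is birational for $m\ge m^+$.

Let $\Gamma_+$ be the set of finite sums of elements of $\Gamma$, including $0$. For an integer $k\ge1$ and a real number $x\ge1$, put
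\[
\tau_\Gamma(k)=\sup\Big\{\frac{k}{k-s}\ \Big|\ s\in\Gamma_+,\ s<k\Big\},\qquad T_\Gamma(x)=\max_{1\le k\le x}\tau_\Gamma(k).
\]
Thus $\tau_\Gamma(k)=\infty$ exactly when $k$ is the limit of a strictly increasing sequence in $\Gamma_+$. Let $\delta_\Gamma$ be the infimum of the positive elements of $\Gamma\cup\{1\}$. Considering the multiples of one element gives $\tau_\Gamma(1)\ge1/\delta_\Gamma$.

Let $I(d,\epsilon)$ be the set of integers $k\ge1$ such that $-K_F\equiv kA$ for some $\epsilon$-lc Fano variety $F$ with $1\le\dim F\le d$ and some $\Qq$-Cartier Weil divisor $A$. This set is finite and contains $1$.

\begin{thm}\label{thm:criterion}
For every $d$ there is a constant $C$ such that, for all $\epsilon\in(0,1)$ and all $\Gamma\subset[0,\infty)$, the following are equivalent:
\begin{enumerate}
\item the conclusion of Theorem \ref{thm:HL} holds for $d$, $\epsilon$ and $\Gamma$;
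\item $m^+(d,\epsilon,\Gamma)<\infty$;
\item $\tau_\Gamma(k)<\infty$ for every $k\in I(d,\epsilon)$.
\end{enumerate}
When they hold,
\begin{equation}\label{eq:upper}
m^\pm(d,\epsilon,\Gamma)\le C\Big(\frac1\epsilon+\frac1{\delta_\Gamma}\Big)\max_{k\in I(d,\epsilon)}\tau_\Gamma(k).
\end{equation}
\end{thm}

For $d\ge2$ and small $\epsilon$, we show that $I(d,\epsilon)$ contains every positive integer up to $c\epsilon^{1-2^d}$ and none above $C\epsilon^{1-2^d}$. We then obtain matching bounds for every coefficient set.

\begin{thm}\label{thm:order}
For every $d\ge2$ there are $c,C>0$ such that, for all $\Gamma\subset[0,\infty)$ and $0<\epsilon\le c\delta_\Gamma$,
\[
\frac c\epsilon\,T_\Gamma\big(c\,\epsilon^{1-2^d}\big)\ \le\ m^\pm(d,\epsilon,\Gamma)\ \le\ \frac C\epsilon\,T_\Gamma\big(C\epsilon^{1-2^d}\big).
\]
The lower bound already holds for weighted projective spaces.
\end{thm}

\begin{cor}\label{cor:all}
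For $\Gamma\subset[0,\infty)$, the following are equivalent:
\begin{enumerate}
\item $m^+(d,\epsilon,\Gamma)<\infty$ for all $d$ and $\epsilon$;
\item $m^-(d,\epsilon,\Gamma)<\infty$ for all $d$ and $\epsilon$;
\item no integer is the limit of a strictly increasing sequence in $\Gamma_+$.
\end{enumerate}
\end{cor}

In particular, effective birationality holds for every set with $\delta_\Gamma>0$ satisfying the \emph{ascending} chain condition. It also holds for some infinite DCC sets, such as $\{(1-\frac1n)/\sqrt2\mid n\ge1\}$. For finite sets, the growth of the bound depends on the arithmetic of $\Gamma$.

\begin{cor}\label{cor:exponent}
Let $d\ge2$, let $\Gamma$ be a non-empty finite set of positive algebraic numbers, and let $\rho$ be the dimension of the $\Qq$-span of $\Gamma\cup\{1\}$. Then
\[
m^\pm(d,\epsilon,\Gamma)=\epsilon^{-1-\rho(2^d-1)+o(1)}\qquad(\epsilon\to0).
\]
For $\Gamma=\{1-\sum_{j\ge1}10^{-j!}\}$, the numbers $m^\pm(d,\epsilon,\Gamma)$ are finite but are not bounded by any polynomial in $1/\epsilon$.
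\end{cor}

The proof of Theorem \ref{thm:HL} places $X$ in a bounded family, which is impossible in case (a). We use instead the next estimate for the Seshadri constant $\sigma(M)$ at a very general point. Here $D\preceq D'$ means that $D'-D$ is pseudo-effective. For real coefficients it is essential that $M$ need not be integral and $E$ need not be nef.

\begin{thm}\label{thm:seshadri}
For every $d$ there is $c>0$ with the following property. Suppose that
\begin{enumerate}
\item $X$ is a $\Qq$-factorial projective $\epsilon$-lc variety of dimension $d$, $0<\epsilon\le1$,
\item $M$ is a nef and big $\Rr$-divisor with $-\epsilon M\preceq K_X\preceq M$, and
\item $M\preceq E\preceq2M$ for some Weil divisor $E$.
\end{enumerate}
Then $\sigma(M)\ge c$.
\end{thm}

\begin{rem}[Earlier results]
For finite $\Gamma\subset\Qq$ and $m$ divisible by the denominators, the existence of a bound in case (a) follows from \cite[Theorem 1.1]{Bir23a}. That paper also treats polarisations which are the sum of a pseudo-effective Weil divisor and an effective divisor with coefficients bounded away from zero. Bie \cite{Bie26} proved polynomial birationality bounds for integral polarisations of log Calabi--Yau surfaces, and his threshold estimate gives $\max I(2,\epsilon)\le18\epsilon^{-3}$. Bie, Du and Yu \cite{BDY26} found the optimal exponents for anticanonical volumes and lc thresholds, and obtained polynomial effective birationality for $\epsilon$-lc Fano varieties. Our constants $c$ and $C$ are not explicit.
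\end{rem}

\begin{rem}[Methods]
Section 3 combines Birkar's comparison of singularities with a bounded model \cite[Section 4]{Bir19} with the differentiation method of \cite{EKL95,HK03,Nak05,AI20}. In Section 4, the induction through terminal Mori fibre spaces and the use of characteristic polynomials follow \cite{BDY26}. The use of complements and toroidal models there is inspired by \cite{Bir23b}. The weights in Section 6 modify the Sylvester-type examples of \cite{Amb16}.
\end{rem}

\noindent\textit{Structure of the paper}. Section 2 collects the results that we quote, together with an adjunction lemma. Section 3 proves Theorem \ref{thm:seshadri}, and Section 4 bounds $I(d,\epsilon)$. The main theorems are deduced in Section 5, using the examples of Section 6 for the lower bounds.

\section{Preliminaries}

\subsection{Divisors and pairs}
We follow \cite{KM98}, except that $a(D,X,B)$ denotes the log discrepancy. We use the MMP and the extraction results of \cite{BCHM10} freely. Fano type is preserved by contractions and by steps of an MMP \cite{PS09}. On a variety of klt type, a divisor is big or pseudo-effective if its transform on a small $\Qq$-factorialization is so. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on the dimension and may change from line to line.

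\emph{Very general} means generic over a countable algebraically closed field over which the given data are defined. Two very general points of a variety are conjugate under an automorphism of $\Cc$ fixing that field. So an algebraic property proved for one of them holds for all.

\begin{thm}[Birkar]\label{thm:birkar}
Fix the dimension and $\eta>0$.
\begin{enumerate}
\item The $\eta$-lc Fano varieties form a bounded family \cite[Theorem 1.1]{Bir21}.
\item There is $v>0$ such that $\vol(N)\ge v$ whenever $N$ is a nef and big Weil divisor on a projective $\eta$-lc variety $X$ and $K_X\preceq N$ \cite[Theorem 1.1]{Bir23a}.
\item There is an integer $n\ge1$, depending only on the dimension, with the following property. Let $Y$ be $\Qq$-factorial and of Fano type over $U$. Let $(Y,B)$ be lc with $K_Y+B\sim_{\Qq,U}0$, and let $D\le B$ be a prime divisor. Over a neighbourhood of any point of $U$ there is an lc pair $(Y,B^+)$ with $B^+\ge D$ and $n(K_Y+B^+)\sim0$.
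\end{enumerate}
\end{thm}

Part (3) is \cite[Theorems 1.7 and 1.8]{Bir19}, applied on a minimal model of $-(K_Y+D)$ and pulled back.

\subsection{Seshadri constants}

\begin{lem}\label{lem:bir}
Let $\pi\colon W\to X$ be a resolution of a normal $\Qq$-factorial projective variety of dimension $d$. Let $M$ be a nef $\Rr$-divisor on $W$ with $\sigma(M)>2d$, and $L$ a Weil divisor on $X$ with $M\preceq\pi^*(L-K_X)$. Then $|L|$ is birational.
\end{lem}

\begin{proof}
Since $M$ is big, we may write $L':=\lceil\pi^*(L-K_X)\rceil\equiv M'+G$, where $M'$ is an ample $\Qq$-divisor with $\sigma(M')>2d$ and $G\ge0$. Let $\mu$ be the blow-up of two very general points $x,y$. Then $\mu^*M'-d(E_x+E_y)$ is nef and big, so Nadel vanishing shows that $|K_W+L'|$ separates $x$ and $y$. Finally $\pi_*(K_W+L')=L$.
\end{proof}

Let $M$ be an ample $\Qq$-divisor on a projective variety $X$ of dimension $d$, and $x\in X$ very general. For $u\ge0$, let $\Bs_u(x)$ be the intersection of the supports of all $0\le D\sim_\Qq M$ with $\mult_xD>u$. Let $\sigma_i$ be the least $u$ for which $\Bs_u(x)$ has codimension less than $i$ at $x$.

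\begin{thm}[{\cite[Sections 2 and 3]{AI20}}]\label{thm:AI}
The numbers $\sigma_i$ are independent of $x$, and:
\begin{enumerate}
\item $\sigma_1\ge\dots\ge\sigma_d=\sigma(M)$ and $M^d\le d!\,\sigma_1\cdots\sigma_d$;
\item if $G$ is a component of $\Bs_u(x)$ through $x$, then $\mult_GD\ge\mult_xD-u$ for all $0\le D\sim_\Qq M$.
\end{enumerate}
\end{thm}

Part (2) is the differentiation lemma of \cite{EKL95,Nak05}. One spreads out $(x,G,D)$ and differentiates in the parameter directions. This gives a divisor not containing $G$ and of multiplicity at least $\mult_xD-\mult_GD$ at $x$.

\subsection{Adjunction}
We say that $G$ is an \emph{exceptional centre} of $(X,\Delta)$ if exactly one non-klt place has centre containing $G$, and this place has log discrepancy $0$ and centre $G$.

\begin{lem}\label{lem:adj}
Let $X$ be normal, $\Qq$-factorial and projective, and $M$ an ample $\Qq$-divisor. Suppose that
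\begin{enumerate}
\item $g\colon V\to X$ is a resolution and $K_V+\Lambda=g^*K_X$,
\item $F\subset V$ is a smooth subvariety, not contained in the exceptional locus, with $K_V|_F\sim K_F$, and
\item $G=g(F)$ is an exceptional centre of $(X,\Delta)$ with lc place $S$, where $\Delta\ge0$ is a $\Qq$-divisor.
\end{enumerate}
Then there is $0\le D\sim_\Qq g^*(\Delta+M)|_F$ such that $(F,\Lambda|_F+D)$ is the crepant pullback of a pair $(G^\nu,\Theta)$ on the normalization of $G$, with $\Theta\ge0$. This pair is not klt at any point whose image in $X$ lies on the centre of a non-klt place of $(X,\Delta)$ other than $S$.
\end{lem}

\begin{proof}
Take a high log resolution $\pi\colon Y\to X$ factoring through $V$, and write $K_Y+S+\Xi=\pi^*(K_X+\Delta)$. Let $\mathbf B$ and $\mathbf M$ be the discriminant and moduli b-divisors of $(S,\Xi|_S)\to G^\nu$. By \cite[Theorem 1.2 and Definition 1.3]{FH23}, the trace $\mathbf B_{G^\nu}$ is effective and $\mathbf M$ is b-nef. The discriminant on $F$ attached in the same way to $(V,g^*\Delta)$ is $\mathbf B_F-\Lambda|_F$, so this divisor is effective as well.

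On a high model $F'\to F$, the sum of $\mathbf M_{F'}$ and the pullback of $M$ is big, hence $\Qq$-linearly equivalent to some $J\ge0$. Put $D=\mathbf B_F-\Lambda|_F+J_F$, where $J_F$ is the pushforward of $J$. Since $K_{F'}+\mathbf B_{F'}+J$ is pulled back from $G^\nu$, the first assertion follows.

Let $q\in G^\nu$ be a point as in the second assertion, and $p\in X$ its image. We may assume that $\Xi^{\ge1}$ meets $\pi^{-1}(p)$. The set $(S\cup\Xi^{\ge1})\cap\pi^{-1}(p)$ is connected \cite[Theorem 5.48]{KM98}, and the fibre of $S$ over $q$ is open and closed in $S\cap\pi^{-1}(p)$. So this fibre meets a component $Q$ of $S\cap\Xi^{\ge1}$. As $G$ is exceptional, $Q$ does not dominate $G$. Hence $\ord_Q$ restricts to a multiple of a divisorial valuation over $G^\nu$. Its centre contains $q$, and its coefficient in $\mathbf B$ is at least $1$.
\end{proof}

\section{Seshadri constants of real polarisations}

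In this section we prove Theorem \ref{thm:seshadri}. The lower bound $\epsilon$ for log discrepancies enters only through the following lemma.

\begin{lem}\label{lem:gap}
There is a rational number $\gamma\in(0,\frac12)$, depending only on $d$, with the following property. Let $X$ be $\Qq$-factorial, projective and $\epsilon$-lc of dimension $d$. Let $M$ be an ample $\Qq$-divisor such that $K_X+\epsilon M$ and $M-K_X$ are big. If $S$ is a prime divisor over $X$ with $a(S,X)\le\gamma$, then $\ord_SD\ge\gamma$ for some $0\le D\sim_\Qq2M$.
\end{lem}

\begin{proof}
By the ACC for lc thresholds and the global ACC \cite[Theorems 1.1 and 1.5]{HMX14}, we can choose $\gamma$ so that two facts hold in dimension at most $d$, for every non-zero reduced $\Qq$-Cartier divisor $R$. First, if $(Y,(1-2\gamma)R)$ is klt, then $(Y,R)$ is lc. Second, there is no projective lc pair $(Y,\beta R)$ with $K_Y+\beta R\equiv0$ and $1-2\gamma<\beta<1$.

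Put $a=a(S,X)$ and $\lambda=2\gamma/a\ge2$. Let $\pi\colon Y\to X$ be a $\Qq$-factorial model extracting only $S$, and put $L=\epsilon\pi^*M$. Then $P_1=K_Y+(1-a)S+L$ is big. We claim that $P_2=K_Y+(1-2\gamma)S+\lambda L$ is pseudo-effective.

If not, a $P_2$-MMP ends with a Mori fibre space. On its extremal ray, $P_2$ is negative while $P_1$ and $L$ are positive. So $K+(1-2\gamma)S$ is negative on the ray, and $(\lambda-1)(K+S)=\lambda P_1-P_2$ is positive. The general fibre then contradicts the choice of $\gamma$.

It follows that $\gamma S\preceq(2\gamma-a)S\preceq\pi^*(K_X+\lambda\epsilon M)$. Since $\lambda\epsilon\le2\gamma<1$, the divisor $2\pi^*M-\gamma S$ is big.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seshadri}]
Add a small ample divisor to $M$ and double $E$. In this way we may assume that $M$ is an ample $\Qq$-divisor and that
\[
K_X+\epsilon M,\qquad M-K_X,\qquad E-M,\qquad4M-E
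\]
are big. Suppose that $t:=1/\sigma(M)\to\infty$ along a sequence of such data, in which $\epsilon$ may vary. We omit the index and discard finitely many terms when needed. In this proof $C$ denotes constants independent of the term. We may assume that each $t\sigma_i$ has a limit in $[1,\infty]$. Let $j$ be the number of infinite limits and $r=d-j$. Then $r\ge1$, because $t\sigma_d=1$.

\medskip
\noindent\textbf{Step 1}. We construct an integer $n\ge1$ and a dominant rational map $X\dashrightarrow Z$ whose very general fibre $G$ is irreducible of dimension $r$, such that
\begin{equation}\label{eq:small}
n/t\to0,\qquad M^r\cdot G\le Ct^{-r}.
\end{equation}
When $j>0$, we also arrange that
\begin{itemize}
\item[$(*)$] $G$ is an irreducible component of the intersection of the supports of all $0\le\Delta\sim_\Qq nM$ with $\mult_G\Delta\ge d$.
\end{itemize}

If $j=0$, take $Z$ to be a point and $n=1$, and use Theorem \ref{thm:AI}(1). Let $j>0$, and put $u=\sigma_{j+1}$ and $u'=\sigma_j/2$. We may assume that $u'\ge2u$. For very general $x$, the set $\Bs_u(x)$ has a component $G$ through $x$ of codimension $j$, and $G$ is also a component of $\Bs_{u'}(x)$. By Theorem \ref{thm:AI}(2), if $0\le D\sim_\Qq M$ and $\mult_xD>u'$, then $\mult_GD>\sigma_j/4\ge u$. This gives $(*)$ with $n=\lceil4d/\sigma_j\rceil$, and $n/t\to0$.

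The same inequality gives $\Bs_u(y)\subset\Bs_{u'}(x)$ for very general $y\in G$. Such a point $y$ is very general in $X$, and $\Bs_{u'}(x)$ agrees with $G$ near $y$. So $G$ is the only component of $\Bs_u(y)$ through $y$. Sending a very general point to this unique component defines a rational map to the Chow variety, with fibre $G$.

For $i=1,\dots,j$, choose $0\le D_i\sim_\Qq M$ with $\mult_xD_i>\sigma_i/2$, containing no component of $D_1\cap\dots\cap D_{i-1}$ through $x$. This is possible by the definition of $\sigma_i$, and $\mult_GD_i\ge\sigma_i/4$. Intersect these divisors in turn, each time discarding the components that miss $x$. As $M$ is ample, we get
\[
4^{-j}\sigma_1\cdots\sigma_j\,(M^r\cdot G)\le M^d\le d!\,\sigma_1\cdots\sigma_d.
\]
This proves \eqref{eq:small}.

\medskip
\noindent\textbf{Step 2}. We apply adjunction to the fibres. Let $\tilde X$ be the normalized graph of $X\dashrightarrow Z$. Its very general fibre over $Z$ is $G^\nu$. By Lemma \ref{lem:bir}, $|mE|$ is birational for $m=\lceil2dt\rceil+2$. Choose a log resolution $g\colon V\to X$ dominating $\tilde X$, on which the movable part $H$ of $|mE|$ is free. Write $K_V+\Lambda=g^*K_X$. By \cite[Proposition 2.36]{KM98}, we may assume that the components of $\Lambda$ with positive coefficient are pairwise disjoint.

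Let $F\subset V$ be the fibre over $G$, and let $\Lambda_F$, $M_F$, $H_F$ be the restrictions of $\Lambda$, $g^*M$, $H$. Then
\begin{equation}\label{eq:restrict}
-M_F\preceq K_F+\Lambda_F\preceq M_F,\qquad H_F\preceq CtM_F.
\end{equation}
If $j>0$, then by $(*)$ and Bertini's theorem, $G$ is a component of the non-klt locus of an effective divisor $\Qq$-linearly equivalent to $nM$. After scaling, tie breaking \cite[Proposition 8.7.1]{Kol07} and adding a general ample divisor, $G$ is an exceptional centre of $(X,\Delta)$ for some $0\le\Delta\sim_\Qq(n+1)M$.

\begin{claim}\label{claim:meet}
Let $S$ be an exceptional prime divisor of $\tilde X\to X$ dominating $Z$, and $q$ a very general point of a component of $S\cap G^\nu$. Then there is $0\le D\sim_\Qq(2n+2)M_F$ such that $(F,\Lambda_F+D)$ is not sub-klt over $q$.
\end{claim}

The existence of $S$ forces $j>0$. The point $q$ is very general in $S$, so it suffices to prove the claim for one very general point of $S$ and the fibre through it. Start with a very general $q'\in S$, lying over a fibre $G'$. Let $R$ be a component through $q'$ of the fibre of $S\to X$. It has positive dimension and is finite over its image in $Z$. The fibres through the general points of $R$ therefore sweep out an irreducible variety strictly containing $G'$.

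Take $q$ very general in $R$, hence in $S$, and let $G$ be its fibre. By $(*)$ for $G'$, there is $0\le\Delta'\sim_\Qq nM$ with $\mult_{G'}\Delta'\ge d$ and $G\not\subset\Supp\Delta'$. Now $G$ is an exceptional centre of $(X,\Delta+\Delta')$, and the image of $q$ in $X$ lies on the non-klt centre $G'$. Lemma \ref{lem:adj} proves the claim.

\medskip
\noindent\textbf{Step 3}. We find a bounded model of $F$. By \eqref{eq:small} and \eqref{eq:restrict}, $H_F^r\le C$. Let $\Sigma$ be the reduced exceptional divisor of $F\to G^\nu$. Since $|H_F|$ is free and birational, \cite[Lemma 3.2]{HMX13} gives the first inequality in
\[
\Sigma\cdot H_F^{r-1}\le2^r\vol\big(K_F+\Sigma+(4r+2)H_F\big)\le\vol\big((n+3+Ct)M|_G\big)\le C.
\]
For the second, push forward to $G^\nu$ and use $K_{G^\nu}+\Theta\sim_\Qq(K_X+\Delta+M)|_{G^\nu}$, with $\Theta\ge0$ as in Lemma \ref{lem:adj}. If $j=0$, use $K_X\preceq M$ instead.

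Thus the image of $F$ under $|H_F|$ and the divisorial part of the image of $\Sigma$ have bounded degree. Resolving in families, we obtain a log smooth pair $(\bar F,\bar\Sigma)$ in a bounded family, with $\bar F$ birational to $F$. Here $\bar\Sigma$ is reduced and contains every prime divisor of $\bar F$ that is exceptional over $G^\nu$. We also obtain a very ample divisor $\bar A$ with $\bar A\preceq CH_F$ on a common resolution.

For a divisor $D$ on $F$, let $\bar D$ be obtained by pulling back to this resolution and pushing forward to $\bar F$. Define $K_{\bar F}+\bar\Lambda$ from $K_F+\Lambda_F$ in the same way. We have $M_F\cdot\bar A^{r-1}\le(Ct)^{r-1}M_F^r\le C/t$. Since $n/t\to0$, and multiplicities are bounded by degrees, we may assume that
\begin{equation}\label{eq:mult}
D\ge0,\ \ D\preceq8nM_F\quad\Longrightarrow\quad\mult_y\bar D\le\gamma/2\ \text{ for all }y\in\bar F.
\end{equation}

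\medskip
\noindent\textbf{Step 4}. We show that $\bar\Lambda\le(1-\gamma)\bar\Sigma$. Let $P$ be a component of $\bar\Lambda$ with coefficient $\beta>0$. Exceptional divisors over $(F,\Lambda_F)$ have log discrepancy greater than $1$. So $P$ is a component of $S\cap F$ for a $g$-exceptional prime divisor $S$ with $a(S,X)=1-\beta$.

If $\beta>1-\gamma$, Lemma \ref{lem:gap} gives $0\le D\sim_\Qq2M$ with $\ord_SD\ge\gamma$. It can be chosen before $F$, and then $g^*D|_F$ contradicts \eqref{eq:mult}. Hence $\beta\le1-\gamma$.

Suppose that $P\not\subset\bar\Sigma$. Then $P$ is a divisor on $G^\nu$, so $S$ is a divisor on $\tilde X$. Near a very general point $q\in P$, the varieties $F$, $G^\nu$ and $\bar F$ are isomorphic, and $\Lambda_F=\beta P$. The divisor $D$ of Claim \ref{claim:meet} must satisfy $\mult_qD\ge1-\beta\ge\gamma$. This again contradicts \eqref{eq:mult}.

\medskip
\noindent\textbf{Step 5}. We bound the singularities on $F$ and conclude. We claim that
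\begin{equation}\label{eq:lct}
D\ge0,\ \ D\preceq5nM_F\quad\Longrightarrow\quad(F,\Lambda_F+D)\text{ is sub-}\tfrac\gamma2\text{-lc}.
\end{equation}
By \eqref{eq:restrict}, we can enlarge $D$ so that $K_F+\Lambda_F+D\sim_\Rr7nM_F$. Then $D\preceq8nM_F$. The pairs $(\bar F,\bar\Sigma)$ and $(\bar F,\frac2\gamma\bar D)$ are lc, the latter by \eqref{eq:mult}, and $\bar F$ is smooth. By convexity, $(\bar F,(1-\gamma)\bar\Sigma+\bar D)$ is $\frac\gamma2$-lc. By Step 4, $(\bar F,\bar\Lambda+\bar D)$ is sub-$\frac\gamma2$-lc. Since $K_F+\Lambda_F+D$ is nef, the negativity lemma gives \eqref{eq:lct}.

By \eqref{eq:lct} and Claim \ref{claim:meet}, no exceptional divisor of $\tilde X\to X$ dominates $Z$. As $X$ is $\Qq$-factorial, the exceptional locus is a divisor. So $X\dashrightarrow Z$ is a proper morphism near $G$. In particular $G$ is normal, $K_G=K_X|_G$, and $E|_G$ is a Weil divisor.

Fix $0\le D\sim_\Qq E-K_X$ before choosing $G$. Then $D\preceq5M$, so $(G,D|_G)$ is $\frac\gamma2$-lc by \eqref{eq:lct}, and $K_G+D|_G\sim_\Qq E|_G$ is big. A $\Qq$-factorial minimal model $G_1$ of this pair is $\frac\gamma2$-lc. The transform $E_1$ of $E|_G$ is a nef and big Weil divisor with $K_{G_1}\preceq E_1$. By Theorem \ref{thm:birkar}(2), $\vol(E|_G)=\vol(E_1)$ has a positive lower bound depending only on $d$. But $\vol(E|_G)\le4^rM^r\cdot G\to0$, a contradiction.
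\end{proof}

\section{Indices of $\epsilon$-lc Fano varieties}

To pass from Theorem \ref{thm:criterion} to Theorem \ref{thm:order}, we need to know how far $I(d,\epsilon)$ extends.

\begin{thm}\label{thm:index}
We have $\max I(d,\epsilon)\le C\epsilon^{1-2^d}$.
\end{thm}

In this section a \emph{valuation} is a non-negative rational multiple $v=e\ord_D$ of a divisorial valuation. For a non-zero rational $N$-canonical form $\omega$, put
\[
A_\omega(v)=e\Big(1+\frac1N\ord_D\omega\Big),\qquad A_\omega(D)=A_\omega(\ord_D).
\]
On any normal model, this is the log discrepancy for the divisor $B_\omega:=-\frac1N\dv\omega$. It is compatible with finite field extensions (cf.\ \cite[Proposition 5.20]{KM98}).

Let $Y\to Z$ be a Mori fibre space of relative dimension $r$, with $Y$ $\Qq$-factorial and terminal. Let $F$ be its generic fibre, a variety over $\Bbbk=\Cc(Z)$. Call $\omega$ \emph{good} if $B_\omega|_F\ge0$. Let $\zeta$ be either $\ord_P$ for a prime divisor $P$ over $Z$, or the trivial valuation, in which case we set $P=0$. A valuation of $\Cc(Y)$ is \emph{over $\zeta$} if its restriction to $\Bbbk$ is a non-negative multiple of $\zeta$.

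We work over a smooth affine model $U$ of $\Bbbk$ on which $P=\dv z$, and we shrink $U$ freely around the centre of $\zeta$. For a transcendence basis $p=(p_1,\dots,p_r)$ of $\Cc(Y)/\Bbbk$ and $w\in\Qq^r$, let $\zeta_w$ be the valuation of $\Bbbk(p)$ given by
\[
\zeta_w\Big(\sum f_\alpha p^\alpha\Big)=\min_\alpha\big(\zeta(f_\alpha)+\langle\alpha,w\rangle\big).
\]

\begin{lem}\label{lem:chart}
Let $\omega$ be good, with $A_\omega\ge0$ on all valuations over $\zeta$. If $P\ne0$, assume that $(F,B_\omega|_F)$ is klt. Let $v$ be a non-trivial valuation with $v|_\Bbbk=\zeta$ and $A_\omega(v)=0$. Then there is a transcendence basis $p$ with $[\Cc(Y):\Bbbk(p)]\le C$ such that:
\begin{enumerate}
\item $v$ extends $\zeta_w$ for some $w\in\Qq^r$;
\item for every good $\omega'$, the function
\[
\phi_{\omega'}(w')=\min\{A_{\omega'}(v')\mid v'\text{ extends }\zeta_{w'}\}
\]
is $C$-Lipschitz on $\Qq^r$.
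\end{enumerate}
\end{lem}

\begin{proof}
\noindent\textbf{Step 1}. We make $v$ an lc place of a bounded complement. Let $D$ be the divisor defining $v$. We first find a $\Qq$-factorial model $Y'$ of Fano type over $U$, containing $D$ and all prime divisors of $F$, on which $B_\omega\ge0$. If $P=0$, it suffices to extract $D$ from $Y$ over $U$.

If $P\ne0$, take a projective log resolution $f\colon W\to U$ containing $D$, whose generic fibre maps to $F$. Put $\Theta=B_\omega-\theta f^*P+G$, where $\theta>0$ is small. Here $G\ge0$ is supported exactly on the horizontal divisors exceptional over $F$ and on the components of $f^*P$ with $A_\omega>0$. We choose $G$ so that these divisors have coefficients in $(0,1)$ in $\Theta$. Then $(W,\Theta)$ is klt, $\Theta$ is big over $U$, and $K_W+\Theta\sim_{\Qq,U}G$.

Let $Y'$ be a minimal model over $U$. Only components of $G$ are contracted, so $D$ survives. On $Y'$ the divisor $G$ is vertical and nef over $U$, and does not contain $D$. It therefore vanishes after shrinking $U$, and $Y'$ is as required.

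By Theorem \ref{thm:birkar}(3), there is a good $n$-canonical form $\omega^+$, with $n$ bounded, such that $B^+:=B_{\omega^+}$ is sub-lc on all models over $U$ and $A_{\omega^+}(v)=0$.

\medskip
\noindent\textbf{Step 2}. We choose $p$. By Theorem \ref{thm:birkar}(1), a bounded multiple of $-K_F$ embeds $(F,\Supp B^+|_F)$ with bounded degree. So this couple is the fibre of a fixed complex family over a $\Bbbk$-point. Apply weak toroidalization \cite[Theorem 1.1]{ADK13} and Noetherian induction. We get finitely many toroidal morphisms $(\mathcal W,\Sigma)\to(\mathcal T,\Sigma_{\mathcal T})$ of projective log smooth pairs with the following property. For one of them, the fibre over a $\Bbbk$-point of $\mathcal T\setminus\Sigma_{\mathcal T}$ is a resolution of $F$, on which $\Sigma$ contains the exceptional locus and the transform of $B^+|_F$.

Cover each $\mathcal W$ by finitely many charts on which the relative logarithmic differentials have a basis $d\log p_1,\dots,d\log p_r$. The $\Bbbk$-point extends to a morphism $U\to\mathcal T$. Let $W_1$ be the normalized main component of $\mathcal W\times_{\mathcal T}U$, and $\Sigma_1$ the reduced preimage of $\Sigma$ and $P$. Log smoothness is stable under base change of fine and saturated log schemes, so $(W_1,\Sigma_1)$ is toroidal \cite{Kat94}, hence lc. Over a chart containing the centre of $v$, its log canonical sheaf is generated by
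\[
\omega_p=d\log p_1\wedge\dots\wedge d\log p_r\wedge\omega_0,
\]
where $\omega_0$ generates $\Oo_U(K_U+P)$.

On $W_1$ we have $B^+\le\Sigma_1$. Thus $0\le A_{\omega_p}(v)\le A_{\omega^+}(v)=0$. So $v|_{\Bbbk(p)}$ is an lc place of the log smooth pair defined by $\omega_p$ on $U\times(\Pp^1)^r$. Such places are monomial, which proves (1). The $p_i$ come from a finite list of functions on finitely many families, so $[\Cc(Y):\Bbbk(p)]\le C$.

\medskip
\noindent\textbf{Step 3}. We prove (2). Write $\omega'=h\,\omega_p^N$. If $v'$ extends some $\zeta_{w'}$, then $A_{\omega_p}(v')=0$, so $A_{\omega'}(v')=v'(h)/N$. Let $e_i\in\Bbbk(p)$ be the $i$-th elementary symmetric function of the conjugates of $h$ in $\Cc(Y)/\Bbbk(p)$. The Newton polygon of the characteristic polynomial gives
\[
\phi_{\omega'}(w')=\min_{i\ge1,\ e_i\ne0}\frac{\zeta_{w'}(e_i)}{iN}.
\]
The normalized graph of $p\colon F\dashrightarrow(\Pp^1_\Bbbk)^r$ lies in a bounded family. On it, $-\frac1N\dv h$ is the sum of the pullback of $B_{\omega'}|_F$ and a divisor determined by $F$ and $p$. Since $0\le B_{\omega'}|_F\sim_\Qq-K_F$, the polar divisor of $h$ has degree at most $CN$. Its pushforward to $(\Pp^1_\Bbbk)^r$ bounds the poles of every $e_i$. Hence $e_i$ is a quotient of polynomials in $p$ of degree at most $CN$, and $w'\mapsto\zeta_{w'}(e_i)$ is $CN$-Lipschitz.
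\end{proof}

\begin{cor}\label{cor:vertical}
Let $P\ne0$ and $0<\epsilon\le1$. Let $\omega$ be good, with $A_\omega(D)\ge\epsilon$ for every prime divisor $D$ over $\zeta$. Then $A_\omega(v)\ge c\,\epsilon^{r+1}v(z)$ for every valuation $v$ over $\zeta$.
\end{cor}

\begin{proof}
The minimum $\mu$ of $A_\omega$ on the valuations extending $\zeta$ is attained on a log resolution. Apply Lemma \ref{lem:chart} to a minimizer and a form whose log discrepancy function is $A_\omega(v)-\mu v(z)$. We obtain $p$ and $w$ with $\phi_\omega(w)=\mu$.

For an integer $Q\ge2$, Dirichlet's theorem gives $1\le j\le Q^r$ and $w'\in\frac1j\Zz^r$ with $\|w-w'\|\le1/(jQ)$ in the maximum norm. Some extension $v'$ of $\zeta_{w'}$ satisfies $A_\omega(v')\le\mu+C/(jQ)$. Since $[\Cc(Y):\Bbbk(p)]\le C$, we have $ev'=\ord_D$ for some $D$ and some $e\le Cj$. Therefore $\epsilon\le CQ^r\mu+C/Q$. Now take $Q=\lceil2C/\epsilon\rceil$.
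\end{proof}

\begin{prop}\label{prop:plt}
Let $Y$ be a $\Qq$-Gorenstein projective variety of Fano type of dimension $n\ge1$. Let $B,B'\ge0$ be $\Qq$-divisors with $K_Y+B\sim_\Qq K_Y+B'\sim_\Qq0$, and $S$ a prime divisor over $Y$. Suppose that $a(S,Y,B)=0$, and that $a(D,Y,B)\ge\epsilon>0$ for all prime divisors $D\ne S$ over $Y$. Then
\[
a(S,Y,B')\ge-C\epsilon^{1-2^{n-1}}.
\]
\end{prop}

\begin{proof}
We use induction on $n$. We may assume that $\epsilon\le\frac12$ is rational. Write $B=B_\omega$, $B'=B_{\omega'}$, $a=A_\omega$ and $a'=A_{\omega'}$, and assume that $a'(S)<0$. Take a $\Qq$-factorial terminalization of $Y$ and run a $K$-MMP. Both divisors stay effective, so we may assume that $Y\to Z$ is a Mori fibre space as above.

\medskip
\noindent\textbf{Step 1}. Suppose that $S$ dominates $Z$; this includes the case $n=1$. Apply Lemma \ref{lem:chart} with $\zeta$ trivial and $v=\ord_S$. Then $0\ne w\in\Zz^r$, and $\phi_\omega$ vanishes on the ray through $w$. One coordinate of $w/\|w\|$ is $\pm1$. So for $Q\ge2$, Dirichlet's theorem gives $0\ne w'\in\Zz^r$ within $1/Q$ of this ray, with $\|w'\|\le Q^{r-1}$.

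There is then a divisor $D$ with $a(D)\le C/Q$ such that $\ord_D$ extends $\zeta_{ew'}$ for some $0<e\le C$. Take $Q=\lceil2C/\epsilon\rceil$. Then $D=S$, so $\|w\|\le C\epsilon^{1-r}$. Since $\phi_{\omega'}(0)=0$, we get $a'(S)\ge\phi_{\omega'}(w)\ge-C\epsilon^{1-r}$. This suffices, as $r\le n\le2^{n-1}$.

\medskip
\noindent\textbf{Step 2}. From now on $\ord_S|_\Bbbk=m\zeta$, with $\zeta=\ord_P$ and $m\ge1$. Put
\[
\ell(v)=a'(v)+\frac{\epsilon-a'(S)}m\,v(z),
\]
so that $\ell(S)=\epsilon$. Passing to powers, we may write $\ell=A_{\omega''}$, where $\omega$ and $\omega''$ are good forms of the same degree $N\ge2$. For general $\beta\in\Cc$, the form $\tilde\omega=(\omega^{-1}+\beta\,\omega''^{-1})^{-1}$ is good, and $A_{\tilde\omega}\le\max\{a,\ell\}$.

Take a log resolution over $U$ of the two forms, of $P$, and of this pencil. The inequality is an equality at every prime divisor on it except the moving part, which is transversal to the rest and has coefficient $1/N$. So $B_{\tilde\omega}$ has simple normal crossing support and coefficients at most $1-\epsilon$, and is therefore sub-$\epsilon$-lc. Corollary \ref{cor:vertical} gives a rational constant $c_1>0$ with
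\begin{equation}\label{eq:max}
\max\{a(v),\ell(v)\}\ge c_1\epsilon^{r+1}v(z)\quad\text{for all $v$ over $\zeta$.}
\end{equation}
Taking $v=\ord_S$, we see that $t:=\frac13c_1\epsilon^rm\le\frac13$.

\medskip
\noindent\textbf{Step 3}. We show that $B_t=(1-t)B+tB'$ is klt on $F$. Put
\[
b(v)=(1-t)a(v)+t\Big(\ell(v)-\frac\epsilon m\,v(z)\Big),
\]
so that $b(S)=0$. Let $v$ be a non-trivial valuation over $\zeta$ with $\ell(v)=0$. Then $b(v)>0$: this follows from \eqref{eq:max} if $v(z)>0$, and from $a(v)>0$ if $v(z)=0$.

Take a log resolution $f\colon W\to U$ as in Step 2, containing $S$ and dominating $F$. Let $\Lambda$ be the divisor on $W$ whose log discrepancy function is $b$. Let $\Sigma$ be the connected component of $\lfloor\Lambda^{\ge1}\rfloor$ containing $S$, with its multiplicities. Where two components of $\Sigma$ meet, $b$ and $\ell$ are linear on the monomial valuations and $b\le0$, so $\ell$ cannot change sign. Thus $\ell>0$ on all components of $\Sigma$. None of them is horizontal, since for such a component $b=(1-t)a+t\ell>0$.

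Consider the exact sequence
\[
0\to\Oo_W(-\lfloor\Lambda\rfloor)\to\Oo_W(\Sigma-\lfloor\Lambda\rfloor)\to\Oo_\Sigma(\Sigma-\lfloor\Lambda\rfloor)\to0.
\]
Near $\Sigma$, the divisor $\Sigma-\lfloor\Lambda\rfloor$ is effective and shares no component with $\Sigma$. So the direct image of the last term is a non-zero torsion sheaf. Since $-\lfloor\Lambda\rfloor\sim_\Qq K_W+\{\Lambda\}$, the sheaf $R^1f_*\Oo_W(-\lfloor\Lambda\rfloor)$ is torsion free \cite[10.15]{Kol95}. Hence $f_*\Oo_W(\Sigma-\lfloor\Lambda\rfloor)\ne0$.

On the generic fibre of $f$, there is therefore a function $h\ne0$ with $\dv h\ge\lfloor\Lambda\rfloor$. As $\Lambda$ pushes forward to $B_t|_F\ge0$, the function $h$ is constant. So $\lfloor\Lambda\rfloor\le0$ on the generic fibre, as desired.

\medskip
\noindent\textbf{Step 4}. We descend to $Z$, which is $\Qq$-factorial and of Fano type. Apply the canonical bundle formula \cite[Theorem 2.7]{Amb04} to $B$ and $B_t$, both of which are klt on $F$. On a high log resolution $Z'\to Z$ containing $P$, we get discriminants $\Theta_1,\Theta_2$ with effective pushforwards to $Z$, such that $-(K_{Z'}+\Theta_i)$ is nef.

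The coefficient of $P$ in $\Theta_1$ is $1$. By Corollary \ref{cor:vertical}, the other coefficients of $\Theta_1$ are at most $1-c\epsilon^{r+1}$. Also
\[
a(P,Z',\Theta_2)\le\frac{t\,a'(S)}m=\frac{c_1}3\,\epsilon^ra'(S)<0.
\]
Since $Z$ is of Fano type, we may also choose $\Theta_3$ on $Z'$, with effective pushforward and coefficients less than $1$, such that $-(K_{Z'}+\Theta_3)$ is ample. We may assume that the three divisors together have simple normal crossing support.

A rational convex combination of the $\Theta_i$ giving positive weight to $\Theta_3$ has ample anti-log canonical divisor. Adding a general member of that class and pushing forward gives an effective anticanonical $\Qq$-divisor on $Z$. Let $B_Z$ come from a combination close to $\Theta_1$ in which $P$ has coefficient exactly $1$. Let $B'_Z$ come from a combination close to $\Theta_2$. Then $(Z,B_Z,B_Z',P)$ satisfies the hypotheses with $c\epsilon^{r+1}$ in place of $\epsilon$, and $a(P,Z,B_Z')\le\frac{c_1}4\epsilon^ra'(S)$. By induction,
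\[
-a'(S)\le C\epsilon^{-r}\epsilon^{(r+1)(1-2^{n-r-1})}=C\epsilon^{1-(r+1)2^{n-r-1}}\le C\epsilon^{1-2^{n-1}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Let $X$ be an $\epsilon$-lc Fano variety of dimension at most $d$ with $-K_X\equiv kA$. Then $-K_X\sim_\Qq kA$. Let $Y$ be the projective cone of the ring $\bigoplus_jH^0(X,jA)$, and $S$ its ample divisor at infinity. The weighted blow-up $\tilde Y$ of the vertex, with exceptional divisor $S_0$, has an equidimensional morphism $\pi\colon\tilde Y\to X$. Over the smooth locus of $X$, it is the $\Pp^1$-bundle associated with $A$. Hence
\[
K_{\tilde Y}+S_0+S=\pi^*K_X,\qquad S\sim_\Qq S_0+\pi^*A.
\]
It follows that $K_Y+S\sim_\Qq-kS$, with crepant pullback $K_{\tilde Y}+(1-k)S_0+S$.

The pair $(\tilde Y,S_0+S)$ is crepant birational to $X\times(\Pp^1,0+\infty)$. On the latter, all divisors except the two boundary components have log discrepancy at least $\epsilon$. Thus $a(D,Y,S)\ge\epsilon$ for all $D\ne S$, and $Y$ is a klt Fano variety. Let $B=S+L$, where $0\le L\sim_\Qq kS$ is general with small coefficients, and let $B'=(k+1)S$. Then $a(S,Y,B')=-k$, and Proposition \ref{prop:plt} applies with $n\le d+1$.
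\end{proof}

\section{Proofs of Theorem \ref{thm:criterion} and Theorem \ref{thm:order}}

\begin{lem}\label{lem:threshold}
Let $(X,B)$ be admissible with $X$ $\Qq$-factorial, and put $N=-(K_X+B)$. If $\tau:=\max_{k\in I(d,\epsilon)}\tau_\Gamma(k)$ is finite, then $-K_X\preceq\tau N$.
\end{lem}

\begin{proof}
Suppose that $K_X+\tau N$ is not pseudo-effective. In case (a), choose a small ample $\Rr$-divisor $H$ such that $\tau N+H$ is rational and $K_X+\tau N+H$ is not pseudo-effective. Choose $0\le\Theta\sim_\Qq\tau N+H$ with $(X,\Theta)$ $\epsilon$-lc, and run a $(K_X+\Theta)$-MMP. In case (b), $X$ is of Fano type, and we run a $(K_X+\tau N)$-MMP, which is crepant for $K_X+\Delta$. In both cases we reach an extremal fibration whose general fibre $F$ is an $\epsilon$-lc Fano variety, with $-(K+\tau N)|_F$ ample.

The restrictions to $F$ of Weil divisors on the total space are numerically proportional and have integral degrees. So their classes form a cyclic group, generated by an ample Weil divisor $A$. Write $-K_F\equiv kA$ and $B_i|_F\equiv n_iA$. Then $k\in I(d,\epsilon)$, and $n_i\in\Zz_{\ge0}$ since $B_i$ is pseudo-effective. Thus $N|_F\equiv(k-s)A$ with $s=\sum n_ib_i\in\Gamma_+$, and $s<k$ because $N$ is big. We get $\tau(k-s)<k$, contrary to the definition of $\tau$.
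\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Each of (1) and (2) implies (3) by Example \ref{ex:product}. It remains to prove \eqref{eq:upper} assuming (3). Then $\delta:=\delta_\Gamma>0$.

Let $(X,B)$ be admissible. We may assume that $X$ is $\Qq$-factorial and that all $b_i\ge\delta$. In the notation of Lemma \ref{lem:threshold},
\[
\delta\sum B_i\preceq B\preceq-K_X\preceq\tau N.
\]
Put
\[
l=\Big\lceil\frac\tau{\min\{\epsilon,\delta\}}\Big\rceil,\qquad M=lN,\qquad E=-lK_X-\sum\lfloor lb_i\rfloor B_i.
\]
Then $\sum B_i\preceq M$, so $M\preceq E\preceq2M$. Also $-\epsilon M\preceq K_X\preceq0$.

In case (a), let $X'=X$. In case (b), let $X'$ be a minimal model of $N$, which is $\epsilon$-lc. The relations above descend to $X'$, where the transform $M'$ of $M$ is nef and big. Theorem \ref{thm:seshadri} gives $\sigma(M')\ge c$.

Let $L$ be either divisor in \eqref{eq:systems}. Then
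\[
L-K_X\succeq mN-\sum B_i\succeq\Big(\frac ml-1\Big)M.
\]
On a common resolution, the pullback of $M$ dominates that of $M'$. By Lemma \ref{lem:bir}, $|L|$ is birational for all $m>l(1+2d/c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
The upper bound follows from \eqref{eq:upper} and Theorem \ref{thm:index}.

For the lower bound, let $c_0$ be the constant of Proposition \ref{prop:wps}, and let $\epsilon\le c_0\delta_\Gamma/2$. Take $k\le c_0\epsilon^{1-2^d}$ and a sum $s=\sum b_i<k$ of positive elements of $\Gamma$. It has at most $k/\delta_\Gamma$ terms. Take $(X,A)$ from Proposition \ref{prop:wps}, and Weil divisors $B_i\sim A$. Then $(X,B)$ is admissible, and each system in \eqref{eq:systems} has the form $|lA|$ with
\[
l\le m(k-s)+\frac k{\delta_\Gamma}\le m(k-s)+\frac{c_0k}{2\epsilon}.
\]
So neither system is birational when $m<\frac{c_0}{2\epsilon}\cdot\frac k{k-s}$.
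\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Projective spaces show that every $k\ge1$ lies in some $I(d,\epsilon)$. By Theorem \ref{thm:criterion}, (1) and (3) are equivalent and imply (2). If (2) holds, then $\delta_\Gamma>0$ by Example \ref{ex:dp}. Letting $\epsilon\to0$ in Theorem \ref{thm:order} then gives (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exponent}]
For the first assertion, it suffices to show that $T_\Gamma(x)=x^{\rho+o(1)}$. In this proof, constants may depend on $\Gamma$ and on a small $\eta>0$. If $\rho=1$, the least positive value of $k-s$ lies between two positive constants, and we are done.

Let $\rho\ge2$. Choose $\theta_i\in\Gamma$ such that $1,\theta_1,\dots,\theta_{\rho-1}$ is a basis of the span. By Schmidt's theorem \cite[Chapter VI]{Sch80}, a non-zero integral combination of this basis, with coefficients of size at most $x$, has absolute value at least $cx^{1-\rho-\eta}$. Clearing denominators gives $T_\Gamma(x)\le Cx^{\rho+\eta}$.

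By the same estimate and the transference theorem \cite[Chapter V, Theorem VI]{Cas57}, the numbers $\sum n_i\theta_i$ with integers $|n_i|\le Cx^{1+\eta}$ are $Cx^{1-\rho}$-dense modulo $1$. The same holds after any integral translation of the box of coefficients. So there is $s\in\Gamma_+$ with $x\le s\le Cx^{1+\eta}$ and $0<\lceil s\rceil-s\le Cx^{1-\rho}$. Hence $T_\Gamma(Cx^{1+\eta})\ge cx^\rho$ for all large $x$.

For the second assertion, let $b=1-\sum10^{-i!}$, $q=10^{j!}$ and $k=\lceil qb\rceil$. Then $k\le q$ and $0<k-qb\le2q^{-j}$, so $T_\Gamma(q)\ge q^j/2$. Now apply Theorem \ref{thm:order} and Corollary \ref{cor:all}.
\end{proof}

\section{Examples}

The examples in the first two subsections are $\epsilon$-lc Fano varieties with $-(K_X+B)$ ample. They satisfy both (a) and (b) of Definition \ref{defn:adm}.

\subsection{Necessity of the condition on the coefficients}

\begin{ex}\label{ex:product}
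Let $k\in I(d,\epsilon)$, with $-K_F\equiv kA$, and let $s=\sum b_i<k$ with $b_i\in\Gamma$. Put $X=F\times\Pp^{d-\dim F}$, and let each $B_i$ be linearly equivalent to the pullback of $A$. If $m<1/(k-s)$, the integer $mk-\sum\lceil mb_i\rceil$ is at most $m(k-s)<1$. So the first divisor in \eqref{eq:systems} is not big. Thus no uniform $m_0$ exists when $\tau_\Gamma(k)=\infty$.
\end{ex}

\begin{ex}\label{ex:dp}
Let $X$ be a smooth del Pezzo surface of degree one, $b\in\Gamma\cap(0,1)$ and $m=\lceil1/b\rceil$. Put $B=\sum_{i=1}^{m-1}bB_i$ with $B_i\in|-K_X|$. The second system in \eqref{eq:systems} is the pencil $|-K_X|$. Hence $m^-(2,\epsilon,\Gamma)=\infty$ if $\delta_\Gamma=0$.
\end{ex}

\subsection{Weighted projective spaces of prescribed index}
The function $\tau_\Gamma$ may be large only at rare values of $k$, so we need examples of every index in the relevant range.

Write $|t|$ for the sum of the entries of a vector $t$. For a primitive vector $a\in\Zz_{>0}^{d+1}$ and $v\in\Zz^{d+1}$, put
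\[
\psi_a(v)=\min\{|t|\mid t\in\Rr^{d+1}_{\ge0},\ t-v\in\Rr a\},\qquad\lambda(a)=\min_{v\notin\Zz a}\psi_a(v).
\]
If $a$ is well formed, then $\psi_a$ is the toric log discrepancy function of $\Pp(a)$, so $\Pp(a)$ is $\lambda(a)$-lc.

\begin{lem}\label{lem:weights}
Let $a=(p,1)$, and let $p'$ be either $p$ or $p-(1,0,\dots,0)$, with positive entries. Put $h=|p|+1$ and $h'=|p'|+1$. For coprime positive integers $x,y$, let $a'=(xp+yp',x,y)$. Then
\[
\lambda(a')\ge\min\{\lambda(a)/2,\ h/y,\ h'/x\}.
\]
Moreover, for $l<xy$, the monomials of degree $l$ do not define a birational map on $\Pp(a')$.
\end{lem}

\begin{proof}
Put $r_1=(p,1,0)$ and $r_2=(p',0,1)$, so that $a'=xr_1+yr_2$. The linear map
\[
\varphi(t,\alpha,\beta)=(t+\beta(p-p'),\ \alpha+\beta)
\]
sends $a'$ to $(x+y)a$. It preserves non-negative vectors and at most doubles their sums. So $\psi_{a'}(v)\ge\lambda(a)/2$ if $\varphi(v)\notin\Zz a$.

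Otherwise $v\in\Zz r_1+\Zz r_2$. If $v\notin\Zz a'$, every non-negative vector in $v+\Rr a'$ is $\alpha r_1+\beta r_2$, where $\alpha,\beta\ge0$ and $\alpha y-\beta x$ is a non-zero integer. Then $\alpha\ge1/y$ or $\beta\ge1/x$, which proves the inequality.

A monomial with exponent $u$ has degree $x\langle u,r_1\rangle+y\langle u,r_2\rangle$. If this degree is less than $xy$, it determines $\langle u,r_1\rangle$. So the ratios of monomials of degree $l$ are invariant under the non-trivial one-parameter subgroup given by $r_1$.
\end{proof}

\begin{prop}\label{prop:wps}
For $d\ge2$ there is $c_0>0$ with the following property. For $0<\epsilon\le c_0$ and every positive integer $k\le c_0\epsilon^{1-2^d}$, there are an $\epsilon$-lc weighted projective space $X$ of dimension $d$ and a Weil divisor $A$ such that $-K_X\sim kA$, and $|lA|$ is not birational for any integer $l<c_0k/\epsilon$.
\end{prop}

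\begin{proof}
Let $q$ be a large integer. Start from $(q,1)$, for which $\lambda=1/q$. Apply Lemma \ref{lem:weights} $d-2$ times with $p'=p$ and $(x,y)=(qh,1)$. Each step replaces $h$ by $h(qh+1)$. We reach a vector $a=(p,1)$ with $d$ entries such that
\[
\lambda(a)\ge c/q,\qquad q^{2^{d-1}-1}\le h=|a|\le q^C.
\]
Let $k\le q^{2^d-1}$, and choose a multiple $k'$ of $k$ in $[qh^2,2qh^2]$. For the last step we take $p'=p-(1,0,\dots,0)$ and solve
\[
|a'|=xh+y(h-1)=k'.
\]
The integral solutions are $(x,y)=(x_0+(h-1)j,\ y_0-hj)$ with $j\in\Zz$. For at least $q/3-1$ consecutive values of $j$, both $xh$ and $y(h-1)$ lie in $[k'/3,2k'/3]$.

Let $g$ and $g'$ be the greatest common divisors of the entries of $p$ and of $p'$. Then $g\mid h-1$ and $g'\mid h-2$. The vector $a'$ is well formed if
\[
\gcd(x,y)=\gcd(y,g)=\gcd(x,g')=1.
\]
Each prime rules out at most one residue class of $j$. Indeed, a prime dividing $g$ does not divide $hg'$, and only has to avoid $y$. A prime dividing $g'$ does not divide $h-1$, and only has to avoid $x$. Any other prime matters only if it divides both $x$ and $y$, and hence $k'$; this happens for at most one class, as $\gcd(h,h-1)=1$.

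The number $\nu$ of primes dividing $k'gg'\le q^C$ is $o(\log q)$. By inclusion and exclusion, at least $(q/3-1)2^{-\nu}-2^\nu$ of our values of $j$ survive. This number is positive when $q$ is large in terms of $d$.

Choose a surviving value, and put $X=\Pp(a')$ and $A=\Oo_X(k'/k)$. Then $-K_X\sim kA$. Since $x,y\le3qh$, Lemma \ref{lem:weights} shows that $X$ is $(c/q)$-lc. Since $xy\ge k'^2/(9h^2)\ge qk'/9$, it also shows that $|lA|$ is not birational for $l<qk/9$. Finally take $q=\lfloor c/\epsilon\rfloor$.
\end{proof}

\subsection{Beyond Fano type}

\begin{ex}\label{ex:ruled}
Let $X=\Pp(\Oo\oplus L)$ over a curve of genus $g\ge2$, where $\deg L=e>0$. Let $S$ be the negative section and $F$ a fibre. For $1<b<2$,
\[
-(K_X+bS)\equiv(2-b)S+(e+2-2g)F
\]
is ample once $(b-1)e>2g-2$. So for $\Gamma=\{\sqrt2\}$, case (a) contains smooth ruled surfaces of arbitrarily large genus.
\end{ex}

\begin{ex}
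Condition (4) of Definition \ref{defn:adm} cannot be omitted. The minimal resolutions of the surfaces in Proposition \ref{prop:wps} are smooth, have big anticanonical divisors, and have the same anti-pluricanonical maps as those surfaces. So there is no uniform bound for them, even with $B=0$.
\end{ex}

\end{document}
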